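\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\setlist[enumerate,1]{label=\textnormal{(\alph*)},ref=\textnormal{(\alph*)}}

\algnewcommand\Input{\item[\textbf{Input:}]}
\algblockdefx[Rounds]{Rounds}{EndRounds}[1]{\textbf{repeat} #1 \textbf{times}}{\textbf{end repeat}}

\newcommand{\ptime}{\textnormal{P}}
\newcommand{\np}{\textnormal{NP}}
\newcommand{\smp}{\textnormal{SMP}}
\newcommand{\sweep}{\textnormal{\textsc{Sweep}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\gj}{\mathrel{\mathcal{J}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prb}[thm]{Problem}

\begin{document}
\title[A short proof of the SMP dichotomy for bands]{A short proof of the subpower membership dichotomy for bands}
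\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steindl proved that the subpower membership problem for a finite band $S$ is in \ptime{} if $S$ satisfies two quasiidentities, and is \np-complete if it does not. We give a short proof that needs no structure theory beyond the decomposition of a band into rectangular bands.

A deletion argument shows that each member of a subsemigroup of $S^n$ is a product of $\mathcal O(n)$ generators. This gives membership in \np. It also lets us settle the tractable case by running repeatedly through all pairs of generators. Hardness follows directly from an arbitrary failure of one of the quasiidentities.
\end{abstract}
\maketitle

\section{Introduction}

When can we tell efficiently whether a tuple over a finite semigroup is a product of other given tuples? For a fixed finite semigroup $S$ this question is formalized by the \emph{subpower membership problem}, which Willard \cite{Willard} posed for arbitrary finite algebras.

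\medskip
\begin{tabular}{@{}ll}
\multicolumn{2}{@{}l}{$\smp(S)$}\\
Input: & $A=\{a_1,\ldots,a_k\}\subseteq S^n$ and $b\in S^n$.\\
Problem: & Does the subsemigroup $\gen A$ generated by $A$ contain $b$?
\end{tabular}
\medskip

For general algebras the problem can be EXPTIME-complete, as Kozik showed \cite{Kozik}. Bulatov, Kozik, Mayr, and Steindl \cite{BKMS} placed it in PSPACE for semigroups and obtained a \ptime/\np-complete dichotomy for commutative ones. Steindl \cite{Steindl} then classified the \emph{bands}, that is, the semigroups in which every element is idempotent. His result is the subject of this paper.

Throughout, $x\le y$ stands for Green's preorder $x\le_{\mathcal J}y$, which means $x\in S^1yS^1$. We write $x\gj y$ if $x\le y\le x$. A band \emph{satisfies} $\lambda$ if the following implication holds for all of its elements $d,e,x,y,h$:
\begin{equation}\tag{$\lambda$}
dxye=de,\quad hx=x,\quad he=e,\quad d\le e\le x,y
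\quad\Longrightarrow\quad dxe=de.
\end{equation}
Reversing all products gives
\begin{equation}\tag{$\bar\lambda$}
eyxd=ed,\quad xh=x,\quad eh=e,\quad d\le e\le x,y
\quad\Longrightarrow\quad exd=ed.
\end{equation}
By Lemma~\ref{lma:rules}\ref{it:xyx} below, the inequalities can be written as equations, so both conditions are quasiidentities. Let $\bar S$ be the \emph{dual} of $S$, obtained by reversing the multiplication. Then $\bar\lambda$ holds in $S$ exactly when $\lambda$ holds in $\bar S$. Note that $S^n$ and $\bar S^n$ have the same preorder $\le$ and the same subsemigroups.

\begin{thm}[Steindl {\cite[Theorem 1.2]{Steindl}}]\label{thm:main}
Let $S$ be a finite band. The problem $\smp(S)$ is in \ptime{} if both $\lambda$ and $\bar\lambda$ hold in $S$, and it is \np-complete if one of them fails.
\end{thm}

\noindent
The proof is completed in Section~\ref{sec:hard}. Each of its three parts replaces a longer argument of \cite{Steindl}.

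For membership in \np, Steindl uses the description of the varieties of bands and their word invariants by Gerhard and Petrich \cite{GP}. Alternatively one can apply a later theorem of Fleischer and Kufleitner \cite{FK}, which provides short straight-line programs for the larger class $\mathbf{DO}$. In Section~\ref{sec:products} we just count the factors that cannot be deleted from a product. The recursion on prefixes and suffixes used there goes back to Green and Rees \cite{GR}. The idea that boundedly many positions determine the value of a word is familiar from Sch\"utzenberger's unambiguous products \cite{Sch}.

The main change is in the tractable case, treated in Section~\ref{sec:quid}. From \cite{Steindl} we keep the plan of building a suffix of $b$ from right to left, and the step of appending two generators subject to a coordinatewise test. Steindl's inner search makes progress by descending in $\le$. Its analysis needs two exchange rules, applied repeatedly, and a separate argument for the last step. We measure progress by the position in one short product for $b$. As a result both of our searches follow a fixed schedule, each is verified by one induction, and $\lambda$ is invoked in a single place.

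The reduction in Section~\ref{sec:hard} is essentially that of \cite[Lemma 4.5]{Steindl}. There it is preceded by a normalization of the elements that violate $\lambda$ and an analysis of the band they generate. We show that the reduction works for any violating elements, so this preparation can be omitted.

\section{Products in bands}\label{sec:products}

We rely on the classical fact that a band is a semilattice of rectangular bands \cite[Theorem 4.4.1]{Howie}. Precisely, $\gj$ is a congruence, the quotient is a meet semilattice whose order is induced by $\le$, and $xyz=xz$ whenever $x,y,z$ lie in one $\gj$-class.

\begin{lma}\label{lma:rules}
The following hold for all elements $x,y,z$ of a band.
\begin{enumerate}
\item\label{it:meet} $x\le yz$ if and only if $x\le y$ and $x\le z$.
\item\label{it:delete} If $x\gj z$ and $x\le y$, then $xyz=xz$.
\item\label{it:xyx} $x\le y$ if and only if $xyx=x$.
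\end{enumerate}
\end{lma}

\begin{proof}
Item \ref{it:meet} says that the product in the quotient is the meet. In \ref{it:delete} we have $xy\gj x$, whence $xyz=x(xy)z=xz$. Setting $z=x$ gives one direction of \ref{it:xyx}, and the other holds by the definition of $\le$.
\end{proof}

By \ref{it:xyx}, tuples are compared coordinatewise. Hence $\lambda$ passes from $S$ to $S^n$. We use \ref{it:meet} without further mention.

From now on $S$ is a fixed finite band. We evaluate words over $S$ in the band obtained by adjoining a new identity, which is the value of the empty word. A position in a word is \emph{essential} if deleting the letter at this position changes the value.

\begin{lma}\label{lma:essential}
Let $w$ be a word over $S$, and let $r(w)$ be the number of $s\in S$ with $s\ge w$. Then $w$ has at most $2^{r(w)+1}-2$ essential positions.
\end{lma}

\begin{proof}
We use induction on $r(w)$. If $r(w)=0$, then $w$ is empty and the claim is clear. Otherwise let $pa$ be the shortest prefix and $cq$ the shortest suffix of $w$ with $pa\gj w\gj cq$, where $a$ and $c$ are letters. They may overlap. Both $p$ and $q$ lie strictly above $w$, so $r(p),r(q)<r(w)$. Mark the positions of $a$ and $c$, and the essential positions of the words $p$ and $q$. At most $2+2(2^{r(w)}-2)=2^{r(w)+1}-2$ positions are marked.

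Let $w'$ be $w$ itself or the result of deleting one unmarked position. Then $w'$ has a prefix of value $pa$ and a suffix of value $cq$, and $w'\ge w$. By idempotence and Lemma~\ref{lma:rules}\ref{it:delete}, the value of $w'$ is $pa\cdot w'\cdot cq=pa\cdot cq$. Thus no unmarked position is essential.
\end{proof}

\begin{thm}\label{thm:short}
Let $A\subseteq S^n$. Every $b\in\gen A$ is a product of at most
\[ N:=2^{|S|+1}n \]
factors from $A$. In particular, $\smp(S)$ is in \np.
\end{thm}

\begin{proof}
In a shortest product for $b$ no factor can be deleted. So each position is essential in at least one of the $n$ coordinates, and Lemma~\ref{lma:essential} gives the bound. Such a product can be guessed and evaluated in polynomial time.
\end{proof}

\section{Quasiidentities}\label{sec:quid}

Fix an instance $A\subseteq S^n$, $b\in S^n$ with $|A|=k$, and let $N$ be as in Theorem~\ref{thm:short}. Assuming $\lambda$, we search for $e\in\gen A$ with $be=b$ and $e\gj b$. The equation $be=b$ is maintained throughout, while $e$ is lowered by multiplying it on the left.

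The left factors come from Algorithm~\ref{alg:sweep}. It extends a tuple $u$ whenever $bu$ can afterwards still be completed to $b$ by some $y\ge e$. Since $y$ need not lie in $\gen A$, this is easy to test. The next lemma shows that the test never leads into a dead end. In both algorithms a \emph{round} is one pass of the repeat loop, and pairs are listed in any order.

\begin{algorithm}[ht]
\caption{$\sweep(u,e)$}\label{alg:sweep}
\begin{algorithmic}[1]
\Input $u,e\in\gen A$
\State $B:=\{a\in A\mid a\ge e\}\cup\{e\}$
\Rounds{$N$}
  \ForAll{$(a,a')\in B\times B$}
    \State \textbf{if} $buaa'y=b$ for some $y\in S^n$ with $y\ge e$ \textbf{then} $u:=uaa'$\label{line:test}
  \EndFor
\EndRounds
\State \Return $u$
\end{algorithmic}
\end{algorithm}

\begin{lma}\label{lma:sweep}
Assume that $S$ satisfies $\lambda$. Let $e\in\gen A$ and $z_0,\ldots,z_m\in A$, where $1\le m\le N$, be such that
\[ be=b,\qquad bz_0z_1\cdots z_m=b,\qquad z_1,\ldots,z_m\ge e. \]
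Then the output $u$ of $\sweep(z_0z_1,e)$ satisfies $bue=b$.
\end{lma}

\begin{proof}
Put $z_{m+1}:=e$ and $t_j:=z_j\cdots z_{m+1}$ for $1\le j\le m+1$. Then $z_j\in B$, $z_jt_j=t_j$, and $t_j\gj e$. We claim:
\begin{equation}\label{eq:persist}
\text{once $u$ takes a value $qz_j$ with $bqt_j=b$, the equation $but_j=b$ holds forever.}
\end{equation}
For $u=qz_j$ the equation follows from $z_jt_j=t_j$. Every later value has the form $u=qx$ with $x\in z_j\gen B$, and line~\ref{line:test} provides $y\ge e$ with $bqxy=b$. For $d:=bq$ we have $dt_j=b$, and therefore
\[ dxyt_j=bt_j=dt_j,\qquad z_jx=x,\qquad z_jt_j=t_j,\qquad d\le b\le t_j\le x,y. \]
Now $\lambda$ yields $but_j=dxt_j=dt_j=b$. This proves \eqref{eq:persist}.

We show by induction on $j\le m+1$ that $but_j=b$ holds at all times after the first $j-1$ rounds. For $j=1$ apply \eqref{eq:persist} to the initial value $z_0z_1$, using $bz_0t_1=be=b$. Assume the statement for some $j\le m$. When round $j$ reaches the pair $(z_j,z_{j+1})$, put $q:=uz_j$. Then
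\[ bqz_{j+1}t_{j+1}=bqt_{j+1}=but_j=b. \]
So the test succeeds with $y=t_{j+1}$, and $u$ becomes $qz_{j+1}$. By \eqref{eq:persist} the statement holds for $j+1$. Since $m\le N$ and $t_{m+1}=e$, the case $j=m+1$ proves the lemma.
\end{proof}

\begin{algorithm}[ht]
\caption{Searches for $e\in\gen A$ with $be=b$ and $e\gj b$.}\label{alg:suffix}
\begin{algorithmic}[1]
\Input $A\subseteq S^n$, $b\in S^n$
\State $e:={}$the product of all $a\in A$ with $ba=b$; \Return false if there are none\label{line:init}
\Rounds{$N$}
  \ForAll{$(a,a')\in A\times A$}
    \State $u:=\sweep(aa',e)$
    \State \textbf{if} $bue=b$ \textbf{then} $e:=ue$
  \EndFor
\EndRounds
\State \Return $e$
\end{algorithmic}
\end{algorithm}

\begin{lma}\label{lma:suffix}
Algorithm~\ref{alg:suffix} takes time $\mathcal O(n^3k^4)$ and returns either false or some $e\in\gen A$ with $be=b$. If $S$ satisfies $\lambda$ and $b\in\gen A$, then it returns such an $e$ with $e\gj b$.
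\end{lma}

\begin{proof}
\emph{Correctness.} Every assignment to $e$ ensures $e\in\gen A$ and $be=b$, and $e$ can only go down in $\le$. Now assume $\lambda$, and let $b=c_1\cdots c_\ell$ with $c_i\in A$ and $\ell\le N$ by Theorem~\ref{thm:short}. By idempotence $bc_i\cdots c_\ell=b$ for every $i$. In particular $bc_\ell=b$, so line~\ref{line:init} produces $e\le c_\ell$.

Suppose that a round starts with $e\le c_{i+1},\ldots,c_\ell$, where $1\le i<\ell$. When it reaches the pair $(c_i,c_{i+1})$, Lemma~\ref{lma:sweep} applies to the sequence $c_i,\ldots,c_\ell$. Hence $e$ is replaced by $ue$, and $ue\le c_i$ because $u$ has $c_i$ as a factor. After $\ell-1$ rounds $e$ therefore lies below all $c_i$, so $e\le b$. Together with $be=b$ this gives $e\gj b$.

\emph{Complexity.} The test in Algorithm~\ref{alg:sweep} takes time $\mathcal O(n)$, as each coordinate of $y$ can be sought separately. There are at most $Nk^2$ calls of \sweep, each with at most $N(k+1)^2$ tests, and $N=\mathcal O(n)$.
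\end{proof}

\begin{thm}\label{thm:p}
If $S$ satisfies $\lambda$ and $\bar\lambda$, then $\smp(S)$ is in \ptime.
\end{thm}

\begin{proof}
Run Algorithm~\ref{alg:suffix} over $S$ and over $\bar S$. Accept if the two runs return tuples $e$ and $f$, respectively, such that $fe=b$ in $S^n$. In that case $b\in\gen A$ since $e,f\in\gen A$. Conversely, if $b\in\gen A$, then Lemma~\ref{lma:suffix} gives $be=b=fb$ and $e\gj b\gj f$. Thus $b=fbe=fe$ by Lemma~\ref{lma:rules}\ref{it:delete}, and we accept.
\end{proof}

\section{\np-hardness}\label{sec:hard}

It remains to treat the bands in which one of the quasiidentities fails.

\begin{lma}\label{lma:hard}
If $\lambda$ or $\bar\lambda$ fails in $S$, then $\smp(S)$ is \np-hard.
\end{lma}

\begin{proof}
Since $\smp(S)$ and $\smp(\bar S)$ are the same problem, we may suppose that $\lambda$ fails. Take any $d,e,x,y,h\in S$ with
\[ dxye=de\ne dxe,\qquad hx=x,\qquad he=e,\qquad d\le e\le x,y. \]
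Then also $e\le h$. By Lemma~\ref{lma:rules}\ref{it:xyx},
\begin{equation}\label{eq:collapse}
ewe=e\quad\text{for every word $w$ in $e,x,y,h$.}
\end{equation}

We reduce from the satisfiability problem for formulas in conjunctive normal form, which is \np-complete \cite{Cook}. Given such a formula, we use one coordinate for each clause $C$ and one for each literal $p$, that is, for each variable and each negated variable. The target is $b$, and $A$ consists of $u$, $v$, and one tuple $a_\ell$ for each literal $\ell$:
\[
\begin{array}{c|cccl}
 & b & u & v & a_\ell\\ \hline
C & de & d & xe & e\text{ if }\ell\in C,\quad h\text{ otherwise}\\
p & de & d & xye & x\text{ if }\ell=p,\quad e\text{ if }\ell=\neg p,\quad h\text{ otherwise.}
\end{array}
\]
This instance can be written down in polynomial time.

First we claim that $b\in\gen A$ if and only if
\begin{equation}\label{eq:form}
b=u\,a_{\ell_1}\cdots a_{\ell_r}\,v
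\end{equation}
for some list of literals $\ell_1,\ldots,\ell_r$ with $r\ge0$. Indeed, $b=ubv$ by \eqref{eq:collapse}. So if $b\in\gen A$, then some product for $b$ begins with $u$ and ends with $v$. The tuple $u$ lies below all generators, and $v$ lies below all $a_\ell$. By Lemma~\ref{lma:rules}\ref{it:xyx} we may replace the segment from the first to the last $u$ by $u$, and then the segment from the first to the last $v$ by $v$. This yields \eqref{eq:form}. The converse is trivial.

Next we evaluate the right side of \eqref{eq:form} for an arbitrary list. In each coordinate all factors $h$ can be erased, because $hx=x$, $he=e$, and the entries of $v$ begin with $x$. By \eqref{eq:collapse}, everything from the first factor $e$ onwards then collapses to $e$. This leaves the following values.
\begin{enumerate}
\item At a clause $C$ we get $de$ if the list contains a literal of $C$, and $dxe$ if not.
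\item At a literal $p$ we get $dxye=de$ if $\neg p$ is not in the list. If $\neg p$ is in the list, we get $dxe$ when $p$ occurs before the first $\neg p$, and $de$ otherwise.
\end{enumerate}
If a list contains two complementary literals, then one of them occurs first, and its coordinate has value $dxe\ne de$. Hence \eqref{eq:form} holds exactly when the list meets every clause and contains no complementary pair. Such a list exists if and only if the formula is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:p}. For the second, combine Lemma~\ref{lma:hard} with Theorem~\ref{thm:short}.
\end{proof}

\section{Conclusion and open problems}

One bound on the length of products has supplied both the \np{} certificate and the number of rounds in the polynomial time algorithm. The running time $\mathcal O(n^3k^4)$ is the same as in \cite{Steindl}. Our implied constant is exponential in $|S|$, which does not affect Theorem~\ref{thm:main} because $S$ is fixed. We have not revisited the further results of \cite{Steindl} on forbidden subbands and on varieties.

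Lemma~\ref{lma:essential} has no analogue for nontrivial groups, where every position carrying a nonidentity letter is essential. Our method therefore does not answer the following question from \cite{Steindl}.

\begin{prb}
Does the \ptime/\np-complete dichotomy extend from bands to all finite completely regular semigroups?
\end{prb}

\end{document}
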